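\documentclass[leqno]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\De{\Delta}
\def\de{\delta}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Dom{\operatorname{Dom}}
\def\supp{\operatorname{supp}}
\def\sign{\operatorname{sign}}
\def\ms{\medskip}
\def\msni{\medskip\noindent}

\begin{document}

\title{The optimal local condition for essential self-adjointness\\
of magnetic Schr\"odinger operators\\ on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the locally square-integrable functions $Q$ on a complete Riemannian manifold for which every semi-bounded magnetic Schr\"odinger operator with scalar potential $V\ge Q$ is essentially self-adjoint. The condition is local. The magnetic potential may have the minimal regularity, and semi-boundedness may be relaxed to a bound of Oleinik's type. Explicit criteria with sharp constants follow.

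We also disprove J\"orgens' conjecture on positive perturbations in $\R^n$, $n\ge5$, and prove its version for locally square-integrable potentials on complete manifolds of dimension $n\le4$.
\end{abstract}

\section{Introduction}\label{S:intro}

Consider a connected smooth Riemannian manifold $(M,g)$ of dimension $n$ and a measure $d\mu$ with a smooth positive density, not necessarily the Riemannian measure $d\mu_g$. Integrals, the norms $\|\cdot\|_p$ and $\|\cdot\|=\|\cdot\|_2$, the inner product $(\cdot,\cdot)$ and formal adjoints refer to $d\mu$. For 1-forms we put $\langle\alpha,\beta\rangle=g^{jk}\alpha_j\beta_k$.

Given a real 1-form $A$ and a real function $V$, set $d_Au=du+iuA$, $\De_A=-d_A^*d_A$, $\De=-d^*d$, and
\begin{equation}\label{E:H}
H_{A,V}u=-\De_Au+Vu=-\De u-2i\langle A,du\rangle+(id^*A+|A|^2+V)u .
\end{equation}
This is a symmetric operator in $L^2(M)$ with the domain $C_c^\infty(M)$ as soon as
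\begin{equation}\label{E:min}
A\in L^4_{loc},\qquad d^*A\in L^2_{loc},\qquad V\in L^2_{loc}.
\end{equation}
We write $V_+=\max(V,0)$ and $V_-=\min(V,0)$.

M.~Shubin \cite{Shubin}, extending the Povzner--Wienholtz--Simader theorem \cite{Povzner,Wienholtz,Simader}, proved that on a complete manifold a semi-bounded operator $H_{A,V}$ is essentially self-adjoint if $A\in C^1$, $V\in L^2_{loc}$ and

\msni
$(H)$\quad $V_-\in L^p_{loc}$, where $p=2$ for $n\le3$, $p>2$ for $n=4$, $p=n/2$ for $n\ge5$.

\msni
Our aim is to replace $(H)$ by the weakest possible condition.

Let $U\subset M$ be open and $0\le w\in L^2_{loc}(U)$. We say that $w$ has {\it negligible poles} if every point of $U$ has a neighborhood $U'\Subset U$ with functions $\eta_j\in W^{1,2}(U')$, $0\le\eta_j\le1$, such that
\begin{equation}\label{E:poles}
w\in L^\infty(\{\eta_j\ne0\})\ \text{ for each } j,\qquad \eta_j\to1\ \text{a.e.},\qquad \int_{U'}w^2|d\eta_j|^2\to0 .
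\end{equation}
This is so, for instance, if $w\in W^{1,2}_{loc}(U)$. For a real $Q\in L^2_{loc}(M)$ we introduce the following local condition:

\msni
$(C)$\quad for every open $U\subset M$, every $w\in L^2_{loc}(U)$ with $w\ge0$ and $\De w\ge Qw$ (in the sense of distributions) has negligible poles.

\msni
Instead of semi-boundedness we will only need that
\begin{equation}\label{E:q}
(H_{A,V}\vp,\vp)\ge-(q\vp,\vp),\qquad \vp\in C_c^\infty(M),
\end{equation}
where $q$ satisfies the condition of I.~Oleinik \cite{Oleinik}:

\msni
$(O)$\quad $q\ge1$, $q^{-1/2}$ is globally Lipschitz, and the metric $q^{-1}g$ is complete.

\msni
On a complete manifold, constants $q\ge1$ satisfy $(O)$. The main result is as follows.

\begin{theorem}\label{T:main}
Let $(M,g)$ be complete and let $Q\in L^2_{loc}(M)$ be real. The following statements are equivalent.

$(i)$ $Q$ satisfies $(C)$.

$(ii)$ $H_{A,V}$ is essentially self-adjoint whenever \eqref{E:min} holds, $V\ge Q$, and \eqref{E:q} holds with some $q$ satisfying $(O)$.

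$(iii)$ $H_{0,V}$ is essentially self-adjoint whenever $V\in L^2_{loc}(M)$, $V\ge Q$, and $H_{0,V}$ is semi-bounded below.
\end{theorem}

Thus $(H)$ can be replaced by the condition $(C)$ for $V$. Moreover, any condition which can replace $(H)$ and is inherited by larger potentials implies $(C)$.

To make $(C)$ explicit, let $\omega_n$ be the volume of the unit ball in $\R^n$ and put
$$
W_0(r)=\frac{n(n-4)}{4r^2}+\frac1{r^2\log(1/r)},\qquad \beta_p=\frac{p(p-2)}{(p-1)^2}.
$$

\begin{theorem}\label{T:explicit}
A real $Q\in L^2_{loc}(M)$ satisfies $(C)$ in each of the following cases.

$(a)$ $n\le3$.

$(b)$ $n\ge4$, and every point has a neighborhood $U$ such that
$$
\mu_g\{x\in U:\ Q(x)<-W_0(r)\}\le\omega_nr^n\quad\text{for all small } r>0.
$$

$(c)$ Every point has a neighborhood $U$ such that, for some $p\in(2,\infty)$, the function $Q_-$ is in the weak space $L^{p,\infty}(U)$ and $-\beta_p\De+Q$ is semi-bounded below on $C_c^\infty(U)$.
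\end{theorem}

Condition $(H)$ implies $(a)$ or $(b)$. Neither coefficient in $W_0$ can be increased, and $\beta_p$ cannot be increased when $2p\in\{5,\dots,n\}$; see Sect.~\ref{S:ex}.

One may ask whether $(iii)$ already follows when the single operator $H_{0,Q}$ is semi-bounded and essentially self-adjoint. In $\R^n$ this is a case of a conjecture of K.~J\"orgens (see \cite{Simon2000}, and \cite{Cycon,Kappeler} for results on positive perturbations). The conjecture asserts that if $-\De+Q$ is semi-bounded and essentially self-adjoint on $C_c^\infty(\R^n\setminus\Sigma)$, where $\Sigma$ is a finite union of closed submanifolds, then so is $-\De+V$ for $V\ge Q$. The answer to our question depends on the dimension.

\begin{theorem}\label{T:Jorgens}
$(a)$ If $n\le4$, $Q\in L^2_{loc}(M)$, and $H_{0,Q}$ is essentially self-adjoint, then $Q$ satisfies $(C)$.

$(b)$ If $n\ge5$, there are $Q\le V\le0$ in $L^2_{loc}(\R^n)\cap L^\infty_{loc}(\R^n\setminus\{0\})$ such that $-\De+Q$ is semi-bounded and essentially self-adjoint both on $C_c^\infty(\R^n)$ and on $C_c^\infty(\R^n\setminus\{0\})$, while $-\De+V$ is essentially self-adjoint on neither space.
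\end{theorem}

In particular, on a complete manifold of dimension $n\le 4$ a semi-bounded operator $H_{0,V}$ is essentially self-adjoint if and only if $V$ satisfies $(C)$.

\ms
{\bf Remark 1.} The requirements \eqref{E:min}, which are those of H.~Leinfelder and C.~Simader \cite{LS}, cannot be weakened. If $A\in L^2_{loc}$, $V\in L^1_{loc}$ and \eqref{E:H} maps $C_c^\infty$ to $L^2$, then $d^*A$ and $|A|^2+V$ are in $L^2_{loc}$. Together with $V\ge Q$ this gives \eqref{E:min}.

\ms
{\bf Remark 2.} Several extensions of Shubin's theorem are known. M.~Braverman, O.~Milatovic and M.~Shubin \cite[Theorem 2.13]{BMS} allow $V_-$ to be locally $\De$-bounded with a bound less than~1, for smooth $A$. R.~Grummt and M.~Kolb \cite{GK} assume \eqref{E:min} and take $V_-$ in the local Kato class. For smooth connections see also B.~G\"uneysu and O.~Post \cite{GP}, and O.~Milatovic \cite{Mil}, who allows the local contractive Dynkin class. By $(iii)\Rightarrow(i)$, each of these conditions on $V_-$ implies $(C)$. None of them covers case $(b)$ of Theorem \ref{T:explicit}.

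In \cite[Theorem 2.7]{BMS} the bound $-\de\De_A+V\ge-q$ is required with some $\de<1$, and it is asked whether $\de=1$ is enough. In \cite{Mil} this case is studied for certain radial $q$. Theorem \ref{T:main} gives the affirmative answer for magnetic Schr\"odinger operators.

\ms
{\bf Remark 3.} In $\R^n$ the constant $n(n-4)/4$ is classical for potentials $-c|x|^{-2}$ (see \cite{Simon73}), and potentials in weak $L^{n/2}$ were treated by V.~Kovalenko, M.~Perelmuter and Yu.~Semenov \cite{KPS}. The relation between form bounds and exponents which underlies $(c)$ comes from the $L^p$-theory of form-bounded potentials \cite{Perelmuter,LiSe}.

Our proofs use T.~Kato's passage to subsolutions \cite{Kato}, truncations as in the $L^1$-theory of elliptic equations \cite{Six}, and the $L^4$ gradient estimate of \cite{LS}. They also use a semilinear equation with measure data of the kind studied in \cite{BP}, G.~Talenti's symmetrization \cite{Talenti}, and V.~Maz'ya's idea of smooth truncation (see \cite[Sect.~3.3]{AH}).

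\section{Preliminaries on the Kato inequality and truncations}\label{S:Kato}

We pass to subsequences without notice, so that sequences convergent in $L^p$ also converge a.e. We fix $S\in C^\infty(\R)$ with $0\le S\le1$, $S=1$ on $(-\infty,1/4]$ and $S=0$ on $[1/2,\infty)$.

A {\it ball} is a small coordinate ball. A neighborhood of its closure can be regarded as a subset of an $n$-torus $N$, to which the metric and the measure are smoothly extended.

The form $h_{A,V}[v]=\|d_Av\|^2+\int V|v|^2$ is defined on $\cF=W^{1,2}_{comp}\cap L^\infty$. By mollification, inequalities such as \eqref{E:q} extend from $C_c^\infty$ to $\cF$. For real $\chi\in C^\infty$ and $\vp\in C_c^\infty$ we have the usual identity
\begin{equation}\label{E:IMS}
h_{A,V}[\chi\vp]=\Re(H_{A,V}\vp,\chi^2\vp)+\|\vp\,d\chi\|^2 .
\end{equation}
Let $B'\Subset B$ be balls. Choose smooth real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_c^\infty(B)$ and $\chi_1=1$ on $B'$. If $\tilde V\ge V$ in $B$ and $\tilde V\ge0$ outside $B'$, then adding the identities \eqref{E:IMS} for $\chi_1$ and $\chi_2$ gives
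\begin{equation}\label{E:loc}
h_{0,\tilde V}[\vp]\ge h_{0,V}[\chi_1\vp]-C\|\vp\|^2 .
\end{equation}

For $A$ as in \eqref{E:min} and $u\in L^2_{loc}$, the distribution $\De_Au$ is defined by $(\De_Au,\vp)=(u,\De_A\vp)$. The next lemma takes the place of Friedrichs' mollifiers.

\begin{lemma}\label{L:approx}
Let $A$ be as in \eqref{E:min}, $u\in L^2_{loc}(M)$ and $f=\De_Au\in L^1_{loc}(M)$. Every point lies in a ball $B$ in which there are smooth real 1-forms $A_j$ and smooth functions $u_j$ such that $A_j\to A$ in $L^4(B)$, while $u_j\to u$ and $f_j:=\De_{A_j}u_j\to f$ in $L^1(B)$.
\end{lemma}

{\bf Proof.} Take a real cut-off function $\chi$, equal to 1 near $\bar B$. Cut off $A$ outside a neighborhood of $\supp\chi$ and work on the torus $N$. Write $d\mu=\rho\,dx$. Mollifying the components $\rho g^{kl}A_l$, we get smooth $A_j$ with $A_j\to A$ in $L^4$ and $d^*A_j\to d^*A$ in $L^2$. Put $P=1-\De_A$ and $P_j=1-\De_{A_j}$.

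Let $P_j\psi=b\in C^\infty(N)$. Since $\frac12\De|\psi|^2\ge|\psi|^2-|b||\psi|$, we have $\|\psi\|_\infty\le\|b\|_\infty$. By \eqref{E:H} and the elliptic estimate, $\|\psi\|_{W^{2,2}}\le C(\|b\|_\infty+\|d\psi\|_4)$. The Gagliardo--Nirenberg inequality $\|d\psi\|_4^2\le C\|\psi\|_\infty\|\psi\|_{W^{2,2}}$ then gives $\|d\psi\|_4\le C\|b\|_\infty$, uniformly in $j$. Hence
$$
\|(P-P_j)\psi\|\le\eps_j\|b\|_\infty,\qquad \eps_j\to0 .
$$

The Leibniz rule gives $(\chi u,P\psi)=(F,\psi)+(G,d\psi)$ for all smooth $\psi$, where
$$
F=\chi(u-f)+u\De\chi-2iu\langle d\chi,A\rangle\in L^1,\qquad G=2u\,d\chi\in L^2 .
$$
Choose smooth $F_j\to F$ in $L^1$ and $G_j\to G$ in $L^2$ with $G_j=0$ in $B$, and set $u_j=P_j^{-1}(F_j+d^*G_j)$. For $\psi=P_j^{-1}b$ we obtain
$$
(u_j-\chi u,b)=(F_j-F,\psi)+(G_j-G,d\psi)+(\chi u,(P-P_j)\psi)=o(1)\|b\|_\infty ,
$$
uniformly in $b$. So $u_j\to\chi u$ in $L^1$. In $B$ we have $f_j=u_j-F_j\to f$. $\square$

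\ms
Denote $T_ku=u\min(1,k/|u|)$ for $k>0$, and let $\sign u=u/|u|$, with $\sign 0=0$.

\begin{proposition}\label{P:Kato}
Under the assumptions of Lemma \ref{L:approx}:

$(a)$ $\De|u|\ge\Re(f\sign\bar u)$;

$(b)$ $T_ku\in W^{1,2}_{loc}$, and $\int_K|d_AT_ku|^2=o(k)$ as $k\to\infty$ for every compact $K$;

$(c)$ $(d_AT_ku,d_A\xi)=-\int f\bar\xi$ for every $\xi\in\cF$ vanishing a.e. on $\{|u|>k\}$.
\end{proposition}

{\bf Proof.} All three statements are local (for $(c)$ use a partition of unity), so we work in $B$.

$(a)$ The function $y=(|u_j|^2+\eps^2)^{1/2}$ satisfies $y\De y+|dy|^2=\Re(\bar u_jf_j)+|d_{A_j}u_j|^2$ and $|dy|\le|d_{A_j}u_j|$. So $\De y\ge\Re(\bar u_jf_j)/y$. Let $j\to\infty$ and then $\eps\to0$.

$(b)$ Writing $u_j$ in polar form where $|u_j|>k$, we see that a.e.
$$
\Re\langle d_{A_j}u_j,\overline{d_{A_j}T_ku_j}\rangle\ge|d_{A_j}T_ku_j|^2,\qquad
\Re(\overline{T_ku_j}\,d_{A_j}u_j)=d\,\Phi_k(|u_j|),
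$$
where $\Phi_k(t)=\int_0^t\min(s,k)\,ds\le t\min(t,k)$. Test the equation for $u_j$ with $\chi T_ku_j$, where $0\le\chi\in C_c^\infty(B)$, and integrate the term containing $d\chi$ by parts. This gives
\begin{equation}\label{E:energy}
\limsup_{j\to\infty}\int\chi|d_{A_j}T_ku_j|^2\le C_\chi\int_B(|f|+|u|)\min(|u|,k).
\end{equation}
The right hand side is $o(k)$ by dominated convergence. Since $A_jT_ku_j\to AT_ku$ in $L^2(B)$, we conclude that $T_ku\in W^{1,2}_{loc}$ and that $d_{A_j}T_ku_j\to d_AT_ku$ weakly in $L^2_{loc}(B)$. This proves $(b)$.

$(c)$ Let $t>4k$ and $S_j=S(|u_j|/t)$. Testing with $S_j\xi$, we get
$$
\Big|(d_{A_j}T_tu_j,S_jd_{A_j}\xi)+\int f_jS_j\bar\xi\,\Big|\le\frac{C\|\xi\|_\infty}{t}\int_{\supp\xi}|d_{A_j}T_tu_j|^2 .
$$
Both $\xi$ and $d\xi$ vanish a.e. on $\{|u|>k\}$. On the complement, $S(|u|/t)=1$ and $d_AT_tu=d_AT_ku$ a.e. So, as $j\to\infty$, the left hand side tends to $|(d_AT_ku,d_A\xi)+\int f\bar\xi|$, which does not depend on $t$. Now let $t\to\infty$ and use \eqref{E:energy}. $\square$

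\ms
From now on $d_Au$ denotes the form which equals $d_AT_ku$ a.e. on $\{|u|\le k\}$ for each $k$.

\section{Cut-off functions and positive solutions}\label{S:cut}

We begin with three observations on \eqref{E:poles}. If $u$ has negligible poles and $0\le w\le u$, then so does $w$. If $w\in W^{1,2}_{loc}$, one can take $\eta_j=S(w/j)$. Finally, if $w$ has negligible poles, then \eqref{E:poles} can be achieved in any open $U'\Subset U$. Indeed, glue the local functions $\eta_j^{(i)}$ by a partition of unity $\chi_i$. Then
$$
d\eta_j=\sum_i\chi_i\,d\eta_j^{(i)}+\sum_i(\eta_j^{(i)}-1)\,d\chi_i ,
$$
and the second sum is handled by dominated convergence.

The key to the necessity of $(C)$ is that every subsolution lies below a solution for a larger potential which is still square-integrable.

\begin{lemma}\label{L:major}
Let $0\le w\in L^2_{loc}(U)$ and $\De w\ge Qw$. Every point of $U$ lies in a ball $B\Subset U$ in which there are $u,V\in L^2(B)$ such that
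$$
u\ge w,\qquad V\ge Q,\qquad \De u=Vu,\qquad V\ge0\ \text{ on }\{u=0\}.
$$
Moreover, there are smooth $u_j\ge0$ with $u_j\to u$ in $L^2(B)$ and $\De u_j\to Vu$ in $L^1(B)$.
\end{lemma}

{\bf Proof.} The distribution $\nu=\De w-Qw$ is a positive measure, so $w\in W^{1,1}_{loc}$. Take a cut-off function $\chi\ge0$ equal to 1 near $\bar B$. On the torus $N$ we have
$$
(1-\De)(\chi w)=F-\chi\nu,\qquad F\in L^1(N),\qquad F=(1-Q)w\ \text{ in }B .
$$
Apply $e^{\De/j}$ to $\chi w$, $F$ and $\chi\nu$, and call the resulting smooth functions $w_j$, $F_j$ and $\nu_j$. Then $w_j,\nu_j\ge0$, $w_j\to\chi w$ in $L^2$, and $F_j\to F$ in $L^1$.

Choose smooth $Q_j\ge0$ converging to $Q_+1_B$ in $L^2(N)$. The equation
$$
(1-\De+Q_j)z_j+z_j^2=\nu_j
$$
has a smooth solution $z_j\ge0$, because $0$ is a subsolution and $\max\nu_j$ is a supersolution. The function $u_j=w_j+z_j\ge0$ satisfies
\begin{equation}\label{E:uj}
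(1-\De)u_j+Q_jz_j+z_j^2=F_j .
\end{equation}
For every real $k$ we have $\int_{\{u_j>k\}}\De u_j\le0$, and therefore
$$
\int_{\{u_j>k\}}(u_j+Q_jz_j+z_j^2)\le\int_{\{u_j>k\}}|F_j| .
$$
Taking $k<0$, we see that $u_j$ and $\De u_j$ are bounded in $L^1$. So $u_j$ is bounded in $W^{1,1}$, and we may assume that $z_j\to z\ge0$ a.e.

Next, $\mu\{u_j>k\}\le C/k$, the $F_j$ are uniformly integrable, and $z_j\le u_j$. The same inequality therefore shows that the $z_j^2$ are uniformly integrable. Thus $z_j\to z$ in $L^2$.

Put $u=w+z$ in $B$. By \eqref{E:uj},
$$
\De u_j\to Qw+(1+Q_++z)z\quad\text{in }L^1(B).
$$
Define $V$ as this limit divided by $u$ where $u>0$, and let $V=Q_+$ where $u=0$. In the first case $V$ is a convex combination of $Q$ and $1+Q_++z$. Hence $Q\le V\le1+Q_++z$, and $V\in L^2(B)$. $\square$

\begin{lemma}\label{L:Picone}
Let $u,V,B$ be as in Lemma \ref{L:major}. Then $\theta=\log\max(u,1)$ belongs to $W^{1,2}_{loc}(B)$, and for real $\vp,\phi\in C_c^\infty(B)$
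\begin{align}
\int_{\{u>1\}}|d\vp-\vp\,d\theta|^2&\le h_{0,V}[\vp],\label{E:P1}\\
|(\phi u,H_{0,V}\vp)|&\le\|u\,d\phi\|\,h_{0,V}[\vp]^{1/2}.\label{E:P2}
\end{align}
In particular, $h_{0,V}\ge0$ on $C_c^\infty(B)$.
\end{lemma}

{\bf Proof.} Put $y=u_j+\eps$ and $X=d\vp-\vp\,d\log y$. Integration by parts gives
$$
\|X\|^2=\|d\vp\|^2+\int\vp^2\,\frac{\De y}{y},\qquad
\int\phi\,(\vp\De y-y\De\vp)=(y\,d\phi,X).
$$
As $j\to\infty$ and then $\eps\to0$, the first expression tends to $\|d\vp\|^2+\int_{\{u>0\}}V\vp^2\le h_{0,V}[\vp]$. The second tends to $(\phi u,H_{0,V}\vp)$, which proves \eqref{E:P2}.

The first identity also shows that $\log(u+\eps)\in W^{1,2}_{loc}(B)$. The same is then true of $\theta$, which is a Lipschitz function of $\log(u+\eps)$. On $\{u>1\}$ we have $d\log(u+\eps)=u(u+\eps)^{-1}d\theta$. Now \eqref{E:P1} follows by weak lower semicontinuity in $j$ and Fatou's lemma in $\eps$. $\square$

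\section{Proof of Theorem \ref{T:main}}\label{S:main}

The implication $(ii)\Rightarrow(iii)$ is obvious.

\subsection{Sufficiency of $(C)$}

We prove $(i)\Rightarrow(ii)$. Let $u\in L^2(M)$ and $H_{A,V}u=\pm iu$ in the sense of distributions. We must show that $u=0$.

\ms
1. We have $\De_Au=(V\mp i)u\in L^1_{loc}$. By Proposition \ref{P:Kato}$(a)$, $\De|u|\ge V|u|\ge Q|u|$. So $|u|$ has negligible poles.

Let $\cF_u$ be the set of real $\zeta\in\cF$ such that $u$ is essentially bounded on $\{\zeta\ne0\}$, and put $J=\Im(\bar u\,d_Au)$. For $\zeta\in\cF_u$ we have $\zeta u\in\cF$. Apply Proposition \ref{P:Kato}$(c)$ with $\xi=\zeta^2u$ and take the real part; then apply it with $\xi=\zeta u$ and take the imaginary part. We obtain
\begin{equation}\label{E:two}
h_{A,V}[\zeta u]=\|u\,d\zeta\|^2,\qquad \int\langle J,d\zeta\rangle=\pm\int\zeta|u|^2 .
\end{equation}

\ms
2. We estimate $J$ by a gauge transformation. For $\zeta,\theta\in\cF_u$ and $t\in\R$, apply \eqref{E:q} to $e^{it\theta}\zeta u\in\cF$. By \eqref{E:two},
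$$
\|u\,d\zeta\|^2+\|q^{1/2}\zeta u\|^2+2t\int\zeta^2\langle J,d\theta\rangle+t^2\|\zeta u\,d\theta\|^2\ge0 .
$$
Since $t$ is arbitrary,
\begin{equation}\label{E:current}
\Big|\int\zeta^2\langle J,d\theta\rangle\Big|\le\big(\|u\,d\zeta\|+\|q^{1/2}\zeta u\|\big)\|\zeta u\,d\theta\| .
\end{equation}

\ms
3. Choose a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\chi(t-m)^2=1$, and set $\chi_m=\chi(\log q-m)$. This function vanishes outside $E_m=\{|\log q-m|<1\}$. By $(O)$ we have $|d\log q|\le Cq^{1/2}$, so $|d\chi_m|\le Ce^{m/2}$.

Let $0\le\theta\in\cF_u$. Use the second identity in \eqref{E:two} with $\zeta=\theta^3$, and then \eqref{E:current} with $\zeta=\chi_m\theta$. This gives
\begin{equation}\label{E:sum}
\int\theta^3|u|^2\le3\sum_m\big(\|u\,d(\chi_m\theta)\|+\|q^{1/2}\chi_m\theta u\|\big)\|\chi_m\theta u\,d\theta\| .
\end{equation}
Only the finitely many $m$ for which $E_m$ meets $\supp\theta$ contribute.

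Now let $\phi\ge0$ be Lipschitz with compact support. Take $\theta=\phi\eta_j$, where the $\eta_j$ satisfy \eqref{E:poles} for $|u|$ near $\supp\phi$. Then $u\,d(\phi\eta_j)\to u\,d\phi$ in $L^2$. So \eqref{E:sum} holds with $\theta=\phi$.

\ms
4. Let $\varrho$ be the distance from a fixed point in the metric $q^{-1}g$. It is a proper function, and $|d\varrho|\le q^{-1/2}$ a.e. For $0<\eps<1$ take $\phi=\min(1,(2-\eps\varrho)_+)$, so that $|d\phi|\le\eps q^{-1/2}$. The two factors in the $m$-th term of \eqref{E:sum} are at most $Ce^{m/2}\|u\|_{L^2(E_m)}$ and $C\eps e^{-m/2}\|u\|_{L^2(E_m)}$. Every point belongs to at most two sets $E_m$, hence
$$
\int_{\{\varrho\le1/\eps\}}|u|^2\le C\eps\|u\|^2 .
$$
Letting $\eps\to0$, we get $u=0$. $\square$

\subsection{Necessity of $(C)$}

We prove $(iii)\Rightarrow(i)$. Let $w$ be as in $(C)$ and let $x\in U$. Take $u,V$ and $B\ni x$ from Lemma \ref{L:major}, and balls $B''\Subset B'\Subset B$ containing $x$. Since $w\le u$, it suffices to construct functions $\eta_j$ for $u$ in $B''$.

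\ms
1. Let $\tilde V=V$ in $B'$, $\tilde V=V_+$ in $B\setminus B'$, and $\tilde V=Q_+$ outside $B$. Then $Q\le\tilde V\in L^2_{loc}(M)$. By \eqref{E:loc} and Lemma \ref{L:Picone}, for large $\la$ the operator $L=H_{0,\tilde V}+\la$ satisfies
\begin{equation}\label{E:L}
(L\vp,\vp)\ge h_{0,V}[\chi_1\vp]+\|\vp\|^2\ge\|\vp\|^2,\qquad\vp\in C_c^\infty(M).
\end{equation}
By $(iii)$ its closure $\bar L$ is self-adjoint.

Take a real $\phi\in C_c^\infty(B')$ equal to 1 in $B''$. From \eqref{E:P2}, applied to $\chi_1\vp$, and \eqref{E:L} we get
$$
|(\phi u,L\vp)|\le C(L\vp,\vp)^{1/2},\qquad\vp\in C_c^\infty(M).
$$
By closure, $|(\phi u,\bar L\vp)|\le C\|\bar L^{1/2}\vp\|$ on $\Dom(\bar L)$. As $\bar L^{1/2}$ maps $\Dom(\bar L)$ onto $\Dom(\bar L^{1/2})$, it follows that $\phi u\in\Dom(\bar L^{1/2})$.

The space $C_c^\infty(M)$ is a core for $\bar L^{1/2}$. Approximate $\phi u$ from this core, multiply by $\chi_1$, and use \eqref{E:L}. We obtain real $\vp_j\in C_c^\infty(B)$ such that
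$$
\vp_j\to\phi u\ \text{ in }L^2,\qquad h_{0,V}[\vp_j-\vp_k]\to0\quad\text{as } j,k\to\infty .
$$

\ms
2. Let $\theta=\log\max(u,1)$. By \eqref{E:P1}, the forms $X_j=1_{\{u>1\}}(d\vp_j-\vp_j\,d\theta)$ converge in $L^2(B)$. In $B''$ put
$$
\sigma=\min(\theta,1),\qquad f_j=\vp_je^{-\theta},\qquad\eta_j=1-\sigma S(f_j).
$$
Then $\eta_j\in W^{1,2}(B'')$, $0\le\eta_j\le1$, and $\eta_j=0$ where $u\ge\max(e,4\|\vp_j\|_\infty)$.

On $\{u\le1\}$ we have $\sigma=0$ and $d\sigma=0$ a.e. On $\{u>1\}$ we have $f_j\to1$ a.e., so $S(f_j)$ and $S'(f_j)$ tend to 0 a.e. there, and they are uniformly bounded. Hence $\eta_j\to1$ a.e. Finally, $u\,d\sigma\in L^2(B'')$ because $d\sigma=0$ a.e. where $u\ge e$. Therefore
$$
-u\,d\eta_j=S(f_j)\,u\,d\sigma+\sigma S'(f_j)X_j\to0\quad\text{in }L^2(B'').
$$
This is \eqref{E:poles}. $\square$

\section{Proof of Theorem \ref{T:explicit}}\label{S:explicit}

The condition $(C)$ is local. Take balls $B'\Subset B$ around a given point and pass to the torus $N$. Replace $Q$ by the function equal to $Q$ in $B'$, to $Q_+$ in $B\setminus B'$, and to 0 elsewhere. The hypothesis of $(b)$ or $(c)$ then holds with $U=N$; for $(c)$ apply \eqref{E:loc} to $Q/\beta_p$.

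By Theorem \ref{T:main} it is enough to verify $(iii)$ on $N$. For $n\le3$ this is the Kato--Rellich theorem, since $W^{2,2}(N)$ embeds compactly in $L^\infty(N)$.

In the other cases let $Q\le V\in L^2(N)$, and let $\la>0$ be so large that $H_{0,V}+\la\ge1$. We must show that a real $u\in L^2(N)$ with $\De u=(V+\la)u$ vanishes. Put
$$
w=|u|,\qquad w_k=\min(w,k),\qquad W=|Q_-| .
$$
Let $\Theta$ be a Lipschitz, piecewise smooth function on $[0,\infty)$ which vanishes at 0 and is constant near infinity. Apply Proposition \ref{P:Kato}$(c)$ with $\xi=\Theta(w)S(w/t)\sign u$ and let $t\to\infty$. The term containing $S'$ tends to 0 by Proposition \ref{P:Kato}$(b)$. We get
\begin{equation}\label{E:Theta}
\int\Theta'(w)|dw|^2=-\int(V+\la)\,w\,\Theta(w).
\end{equation}

\subsection{The condition on the form}

Assume $(c)$. We may suppose that $\la$ was chosen so that also $-\beta_p\De+Q+\la\ge1$. Let $s=2-2/p\in(1,2)$, so that $4(s-1)/s^2=\beta_p$. Use \eqref{E:Theta} with $\Theta(w)=(w_k^{s-1}-\eps^{s-1})_+$ and let $\eps\to0$. We find that $w_k^{s/2}\in\cF$ and
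$$
\beta_p\|dw_k^{s/2}\|^2=-\int(V+\la)ww_k^{s-1}\le-\int(Q+\la)w_k^s+k^{s-1}\int W(w-k)_+ .
$$
Consequently
$$
\int w_k^s\le k^{s-1}\int_k^\infty\Big(\int_{\{w>t\}}W\Big)dt .
$$
Since $W\in L^{p,\infty}$ and $w\in L^2$, the inner integral is at most $C\mu\{w>t\}^{1-1/p}=o(t^{-s})$. So the right hand side tends to 0 as $k\to\infty$, and $w=0$. $\square$

\subsection{The condition on the size}

Assume $(b)$. Conjugation by $(d\mu/d\mu_g)^{1/2}$ changes the potential only by a smooth function. So we may suppose that $d\mu=d\mu_g$ and, for large $\la$, that $V+\la\ge-W$. It suffices to prove that
\begin{equation}\label{E:goal}
\int Ww^2<\infty .
\end{equation}
Indeed, \eqref{E:Theta} with $\Theta(w)=w_k$ then gives
$$
\|w_k\|^2\le h_{0,V+\la}[w_k]=-k\int(V+\la)(w-k)_+\le\int_{\{w>k\}}Ww^2\to0 .
$$
In proving \eqref{E:goal} we may assume that $w$ is unbounded.

\ms
1. Take a partition of unity $\chi_i\ge0$ with supports of diameter at most $\de$ and $\sum|d\chi_i|\le C/\de$. Freeze the metric on each support and apply the sharp Euclidean $L^1$ Sobolev inequality. This gives
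$$
n\omega_n^{1/n}\|f\|_{n/(n-1)}\le(1+C\de)\|df\|_1+C\de^{-1}\|f\|_1 .
$$
With $\de=r^{1/2}$ it follows that a set of small volume $\omega_nr^n$ has squared perimeter at least $(n\omega_n)^2r^{n-1}a(r)$, where
$$
a(r)=r^{n-1}/(1+C_0r^{1/2})
$$
and $C_0$ is a constant.

\ms
2. Let $w^*(r)=\inf\{t:\mu\{w>t\}\le\omega_nr^n\}$, and define $W^*$ in the same way. By $(b)$, $W^*\le W_0$ on an interval $(0,r_0]$. We take $r_0$ small enough for all the estimates below. Both $w^*$ and $W_0$ are in $L^2((0,r_0),r^{n-1}dr)$. Put
$$
F(r)=\int_0^rW_0(s)w^*(s)s^{n-1}ds ,
$$
define $r(t)$ by $\mu\{w>t\}=\omega_nr(t)^n$, and choose $t_0>0$ with $r(t_0)\le r_0$.

For $t\ge t_0$, \eqref{E:Theta} and the Hardy--Littlewood rearrangement inequality give
$$
\int_{\{t<w<t+\eps\}}|dw|^2\le\eps\int_{\{w>t\}}Ww\le\eps\,n\omega_nF(r(t)).
$$
By the Cauchy--Schwarz inequality and the coarea formula, for a.e. $t\ge t_0$ the squared perimeter of $\{w>t\}$ is at most $-(n\omega_n)^2r(t)^{n-1}r'(t)F(r(t))$. Step 1 now yields $1\le-r'(t)F(r(t))/a(r(t))$. Integrating in $t$, we obtain
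\begin{equation}\label{E:z}
w^*(r)\le z(r):=t_0+\int_r^{r_0}\frac{F(s)}{a(s)}\,ds,\qquad 0<r<r_0 .
\end{equation}

\ms
3. Write $\tau=\log(1/r)$. Two applications of the one-dimensional Hardy inequalities give
$$
\int_0^{r_0}(z-t_0)^2r^{n-1}dr\le C\int_0^{r_0}F^2r^{3-n}dr\le C\int_0^{r_0}(w^*)^2r^{n-1}dr<\infty .
$$
Here the middle integral is estimated by $C\int(F')^2r^{5-n}dr$ if $n\ge5$, and by $4\int(F')^2r\tau^2dr$ if $n=4$. Also, by \eqref{E:z},
$$
(az')'=-F'\ge-r^{n-1}W_0z .
$$

On the other hand, $y=r^{-n/2}(\tau\log\tau)^{-1/2}$ is not in $L^2((0,r_0),r^{n-1}dr)$, and direct calculation shows that
$$
(ay')'+r^{n-1}W_0y=r^{n-3}y\Big(-\frac1{\tau\log\tau}+O(\tau^{-2})\Big)\le0 .
$$
Hence $ay^2(z/y)'=a(z'y-zy')$ is non-decreasing, and so it is bounded above on $(0,r_0]$. Moreover, $\liminf_{r\to0}z/y=0$, because $z$ is square-integrable and $y$ is not. It follows that
$$
z(r)\le Cy(r)\int_0^r\frac{ds}{a(s)y(s)^2}\le Cr^{2-n/2}(\tau\log\tau)^{1/2}.
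$$
Thus $\int_0^{r_0}W_0z^2r^{n-1}dr<\infty$. By \eqref{E:z} and the Hardy--Littlewood inequality, this proves \eqref{E:goal}. $\square$

\section{Proof of Theorem \ref{T:Jorgens}}\label{S:Jorgens}

\subsection{Dimension at most four}

By Theorem \ref{T:explicit}$(a)$ we may assume that $n=4$. Write $L=H_{0,Q}$, and let $w$ be as in $(C)$. All functions in this subsection are real. We use the embedding $W^{1,2}\subset L^4$.

\ms
1. Fix a ball $B_0\Subset U$ around a given point and a concentric ball $B\Subset B_0$, which we take as small as needed. Since $\|Q\|_{L^2(B)}$ is small, the contraction principle gives $\theta\in W^{2,2}(B_0)\cap W_0^{1,2}(B_0)$ with
$$
\De\theta+|d\theta|^2=Q1_B,\qquad\|d\theta\|_4\le C\|Q\|_{L^2(B)} .
$$
Put $\psi=e^\theta$. By Trudinger's inequality, $\psi^{\pm1}\in L^s(B_0)$ for all $s<\infty$. Hence $\psi^{\pm1}\in W^{2,s}\cap W^{1,2s}$ for $1\le s<2$, and $L\psi=0$ in $B$. We also have $h_{0,Q}[\vp]\ge\frac12\|d\vp\|^2$ on $W_0^{1,2}(B)$.

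Denote $Dv=dv-v\,d\theta$. For $\vp\in C_c^\infty(B)$ the form $X=D\vp$ belongs to $W^{1,2}_{comp}(B)$ and satisfies
$$
dX=d\theta\wedge X,\qquad d^*X=L\vp+\langle X,d\theta\rangle .
$$
The elliptic estimate for $(d,d^*)$ in $B_0$ and the Sobolev inequality give
$$
\|X\|_4\le C\|L\vp\|+C\big(\|d\theta\|_4+\mu(B)^{1/4}\big)\|X\|_4 .
$$
So, for small $B$,
\begin{equation}\label{E:D4}
\|D\vp\|_4\le C\|L\vp\|,\qquad\vp\in C_c^\infty(B).
\end{equation}

\ms
2. Let $\cD=\{v\in W^{1,2}_{comp}(B):Lv\in L^2\}$. If $v\in\cD$, then essential self-adjointness gives $\vp_j\in C_c^\infty(M)$ with $\vp_j\to v$ and $L\vp_j\to Lv$ in $L^2$. By \eqref{E:IMS} and the coercivity of $h_{0,Q}$ in $B$, we also have $\vp_j\to v$ in $W^{1,2}_{loc}(B)$. After multiplication by a cut-off function equal to 1 near $\supp v$, we may therefore assume that $\vp_j\in C_c^\infty(B)$. By \eqref{E:D4}, $Dv\in L^4$ and $D\vp_j\to Dv$ in $L^4$.

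Apply this to $v=\chi_1\psi$, where $\chi_1\in C_c^\infty(B)$ equals 1 in a ball $B'\Subset B$. In $B'$ we get
$$
f_j:=\vp_j/\psi\to1\ \text{ a.e.},\qquad L\vp_j\to0\ \text{ in }L^2,\qquad D\vp_j\to0\ \text{ in }L^4 .
$$
Take $\sigma\in C^\infty(\R)$ with $0\le\sigma\le1$, $\sigma=0$ on $(-\infty,0]$ and $\sigma=1$ on $[1,\infty)$. Set
$$
\eta_j=1-\sigma(\theta)S(f_j),\qquad\cA f=\De f+2\langle d\theta,df\rangle .
$$
Then $\eta_j\to1$ a.e. in $B'$, and $\psi$ is bounded on $\{\eta_j\ne0\}$ for each $j$. Since $\psi\,df_j=D\vp_j$ and $\psi\cA f_j=-L\vp_j$, the chain rule gives
\begin{align*}
-d\eta_j&=\sigma'S\,d\theta+\sigma S'\psi^{-1}D\vp_j,\\
-\psi\cA\eta_j&=\psi S(\sigma'\cA\theta+\sigma''|d\theta|^2)+2\sigma'S'\langle d\theta,D\vp_j\rangle
-\sigma S'L\vp_j+\sigma S''\psi^{-1}|D\vp_j|^2 .
\end{align*}
Here $\psi\ge1$ where $\sigma\ne0$, and $\psi\le e$ where $\sigma'$ or $\sigma''$ is non-zero. Also $\cA\theta\in L^2$, and $S(f_j)\to0$ a.e. Hence $d\eta_j\to0$ in $L^4(B')$ and $\psi\cA\eta_j\to0$ in $L^2(B')$.

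\ms
3. Let $v\in\cD$ be supported in $B'$, with $0\le v\le k\psi$ for some $k$. Then
$$
L(v\eta_j)=\eta_jLv-2\langle Dv,d\eta_j\rangle-v\cA\eta_j\to Lv\quad\text{in }L^2 .
$$
The function $v\eta_j$ is non-negative and bounded, so its Laplacian is in $L^2$ and $v\eta_j\in W^{2,2}_{comp}$. Mollifying it and using $\De w\ge Qw$, we get $(w,L(v\eta_j))\le0$. Therefore $(w,Lv)\le0$.

Now let $0\le b\le k\psi$, and let $v_0\in W_0^{1,2}(B)$ solve $(L+1)v_0=b$. Then $\|v_0\|_{W^{1,2}}\le C\|b\|_{4/3}$, and $0\le v_0\le k\psi$ by the weak maximum principle. For $0\le\chi\in C_c^\infty(B')$, the inequality just proved applies to $v=\chi v_0$ and gives
$$
(\chi w,b)=\big(w,\,L(\chi v_0)+\chi v_0+2\langle d\chi,dv_0\rangle+v_0\De\chi\big)\le C\|b\|_{4/3},
$$
with $C$ independent of $k$. By monotone convergence this holds for all $b\ge0$. So every $w$ as in $(C)$ belongs to $L^4_{loc}$.

\ms
4. The function $u\ge w$ from Lemma \ref{L:major} satisfies $\De u=Vu\ge Qu$. By step 3 it is in $L^4_{loc}$, so $\De u\in L^{4/3}_{loc}\subset W^{-1,2}_{loc}$. Hence $u\in W^{1,2}_{loc}$. Thus $u$, and with it $w$, has negligible poles. $\square$

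\subsection{A counterexample in dimension at least five}

Let $n\ge5$, $r=|x|$, $\cC=C_c^\infty(\R^n\setminus\{0\})$, and
$$
V=-\frac{(n-1)(n-3)}{4r^2},\qquad y=r^{-(n-1)/2}e^{-r},\qquad f=r^{-(n-3)/2}e^{-r}.
$$
The function $y\in L^2$ solves $(-\De+V+1)y=0$ in $\R^n\setminus\{0\}$. It also does so in all of $\R^n$, because $(n-1)/2<n-2$. So the non-negative operator $-\De+V$ is essentially self-adjoint neither on $C_c^\infty(\R^n)$ nor on $\cC$. We obtain $Q$ by subtracting from $V$ small resonant wells which accumulate at the origin.

\ms
1. Let $L_0=-\De+V+1$ on $\cC$. Expand in spherical harmonics and multiply by $r^{(n-1)/2}$. Then $L_0$ becomes the direct sum of the operators
$$
-\frac{d^2}{dr^2}+\frac{c_l}{r^2}+1,\qquad c_l=l(l+n-2),
$$
on $C_c^\infty(0,\infty)$. For $l\ge1$ we have $c_l\ge4$, and these operators are essentially self-adjoint \cite[Theorem X.10]{RS}. So $L_0\ge1$, and $\ker L_0^*$ is spanned by $y$.

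On $C_c^\infty(0,\infty)$ we have Rellich's inequality $\|r^{-2}\vp\|\le\frac43\|\vp''\|$. For $c_l\ge4$ we also have
$$
\Re(-\vp''+c_lr^{-2}\vp,\,r^{-2}\vp)=\|r^{-1}\vp'\|^2+(c_l-3)\|r^{-2}\vp\|^2\ge\|r^{-2}\vp\|^2 .
$$
Hence $\|r^{-2}\vp\|\le\frac43\|L_0\vp\|$ on $\cC$, and consequently $\|\vp\|_{W^{2,2}}\le C\|L_0\vp\|$.

Let $L_F$ be the Friedrichs extension of $L_0$. By Hardy's inequality its form domain is $W^{1,2}(\R^n)$. We have $f\in\Dom(L_F)$ and $L_Ff=2y$. With $\ell(v)=(L_Fv,y)$, the domain of the closure $\bar L_0$ is $\ker\ell$. Thus every $v\in\Dom(L_F)$ can be written as
\begin{equation}\label{E:dec}
v=v_0+cf,\qquad v_0\in\Dom(\bar L_0),\qquad\|v_0\|_{W^{2,2}}+|c|\le C\|L_Fv\| .
\end{equation}

\begin{lemma}\label{L:well}
Let $W\ge0$ be bounded, and suppose that $L=L_F-W\ge\gamma>\gamma'>0$. For small $R>0$ let $B$ be a ball of radius $\de=R^{(n-2)/(n-4)}$ with center at the distance $R$ from $0$. There is $\kappa\in(0,C\de^{-2}]$ such that $L-\kappa1_B\ge\gamma'$ and, for every $b\in L^2(\R^n)$,
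$$
\operatorname{dist}\big(b,(L-\kappa1_B)\cC\big)\to0\quad\text{as }R\to0 .
$$
\end{lemma}

{\bf Proof.} The constants below may depend on $W,\gamma,\gamma'$, but not on $R$. Note that $\de^{n/2-2}=R^{(n-2)/2}$ and $\de=o(R)$. Hence $\|f\|_{L^2(B)}\le C\de^2R^{1/2}$. By \eqref{E:dec}, the embedding $W^{2,2}\subset L^{2n/(n-4)}$ and H\"older's inequality,
\begin{equation}\label{E:small}
\|v\|_{L^2(B)}\le C\de^2\|L_Fv\|,\qquad v\in\Dom(L_F).
\end{equation}

The bottom of the spectrum of $L-\kappa1_B$ is continuous in $\kappa$. A test function supported in $B$ shows that it is at most $C\de^{-2}-\kappa$. So it equals $\gamma'$ for some $\kappa\in(0,C\de^{-2}]$. The perturbation $\kappa1_B$ is relatively compact, so $\gamma'$ is an eigenvalue. It has an eigenfunction $\psi\ge0$ with $\|\psi\|=1$.

Apply \eqref{E:small} to $v=(L-\gamma')^{-1}\psi$. This gives
$$
1=((L-\gamma')\psi,v)=\kappa(1_B\psi,v)\le C\kappa\de^2\|\psi\|_{L^2(B)} .
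$$
In the doubled ball, $\psi$ solves a Schr\"odinger equation with a potential bounded by $C\de^{-2}$. By Harnack's inequality, $\|\psi\|_{L^2(B)}\le C\de^{-n/2}\int_B\psi$. Therefore $\kappa\int_B\psi\ge C^{-1}\de^{n/2-2}$, and
$$
\ell(\psi)=((W+\gamma'+\kappa1_B)\psi,y)\ge C^{-1}R^{-(n-1)/2}\de^{n/2-2}=C^{-1}R^{-1/2}.
$$
The function $f_R=f-\ell(f)\psi/\ell(\psi)$ lies in $\ker\ell=\Dom(\bar L_0)$, and
$$
(L-\kappa1_B)f_R=Lf-\kappa1_Bf-\gamma'\frac{\ell(f)}{\ell(\psi)}\,\psi=Lf+O(R^{1/2})\quad\text{in }L^2 .
$$
As $\cC$ is a core for $\bar L_0$, this proves the assertion for $b=Lf$.

The assertion is clear for $b=L\vp$ with $\vp\in\cC$, because $B$ misses $\supp\vp$ for small $R$. By \eqref{E:dec}, these vectors together with $Lf$ span a dense subspace of $L^2$. The assertion follows for all $b$. $\square$

\ms
2. Let $b_1,b_2,\dots$ be dense in $L^2(\R^n)$. Using Lemma \ref{L:well} repeatedly, we choose balls $B_k\Subset\{0<r<1/k\}$, numbers $\kappa_k>0$, and functions $\vp_{k,1},\dots,\vp_{k,k}\in\cC$. We require that $L_k=L_F-\sum_{j\le k}\kappa_j1_{B_j}$ satisfy
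$$
L_k\ge\tfrac12+2^{-k-1},\qquad\|\kappa_k1_{B_k}\|\le2^{-k},\qquad\|L_k\vp_{k,i}-b_i\|<1/k\quad(i\le k),
$$
and that $B_k$ miss the supports of all $\vp_{j,i}$ with $j<k$. All this holds if $R$ is small enough at each step, since $\|\kappa1_B\|\le C\de^{n/2-2}\to0$.

Put $Q=V-\sum_k\kappa_k1_{B_k}$. Then $Q\le V\le0$, $Q\in L^2_{loc}(\R^n)$, and $Q$ is locally bounded away from 0. On $\cC$ we have $-\De+Q+1\ge\frac12$, and $(-\De+Q+1)\vp_{k,i}=L_k\vp_{k,i}$. So this strictly positive operator has dense range, and hence it is essentially self-adjoint on $\cC$. Its symmetric extension to $C_c^\infty(\R^n)$ is contained in its closure, and is therefore also semi-bounded and essentially self-adjoint. $\square$

\section{Examples and further comments}\label{S:ex}

{\bf 1.} The function $W_0$ is sharp. Let $n\ge4$, $r=|x|$, $\tau=\log(1/r)$ and $c>1$. Near $0\in\R^n$ put
$$
Q=-\frac{n(n-4)}{4r^2}-\frac{c}{r^2\tau},\qquad w=r^{-n/2}\tau^{-c/2}.
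$$
Then $Q,w\in L^2$ near 0, and $\De w\ge Qw$ for $r>0$. This inequality holds across the origin because $r^{n-1}w'(r)\to0$.

Suppose that functions $\eta_j$ satisfy \eqref{E:poles} near 0. Each of them vanishes in a neighborhood of 0, and $\int_0r^{1-n}w^{-2}dr<\infty$. The Cauchy--Schwarz inequality along rays then gives $\eta_j\to0$ in $L^2$ near 0, a contradiction. So $(C)$ fails, and neither coefficient in $W_0$ can be increased.

\ms
{\bf 2.} The conditions on $V_-$ listed in Remark 2 are preserved, for a compactly supported potential, under multiplication by a constant slightly greater than 1. By the previous example, the potential equal to $-W_0(|x|)$ near 0 and to zero elsewhere satisfies none of them. Theorem \ref{T:explicit}$(b)$ covers it, and also every equimeasurable potential on a manifold of the same dimension.

\ms
{\bf 3.} Let $5\le m\le n$, $p=m/2$ and $x=(x',x'')\in\R^m\times\R^{n-m}$. For $(m-2)/2<a<m/2$, the function $w=|x'|^{-a}\in L^2_{loc}$ solves $\De w=Qw$ with
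$$
Q=-a(m-2-a)|x'|^{-2}\in L^{p,\infty}_{loc}.
$$
The argument of the first example shows that $(C)$ fails. By Hardy's inequality, $-\beta\De+Q\ge0$ for $\beta=4a(m-2-a)/(m-2)^2$, and this number decreases to $\beta_p$ as $a\to m/2$. So $\beta_p$ is sharp for these $p$. We do not claim its sharpness for other $p$.

\ms
{\bf 4.} For $n\ge5$, Theorem \ref{T:Jorgens}$(b)$ shows that an individual operator may be essentially self-adjoint although its potential violates $(C)$. Criteria which assume the essential self-adjointness of localized operators, such as \cite{Simader,Brezis} and \cite[Theorem 2.1]{Mil}, are thus of a different kind from Theorem \ref{T:main}. We have not considered operators in vector bundles, nor J\"orgens' conjecture with a non-empty removed set $\Sigma$ when $n\le4$.

\begin{thebibliography}{99}

\bibitem{AH} D.R.~Adams, L.I.~Hedberg, {\it Function Spaces and Potential Theory}, Springer, 1996.

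\bibitem{BP} P.~Baras, M.~Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, {\it Ann. Inst. Fourier} {\bf 34} (1984), 185--206.

\bibitem{Six} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, J.L.~V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 22} (1995), 241--273.

\bibitem{BMS} M.~Braverman, O.~Milatovic, M.~Shubin, Essential self-adjointness of Schr\"odinger type operators on manifolds, {\it Russian Math. Surveys} {\bf 57} (2002), 641--692; arXiv:math/0201231.

\bibitem{Brezis} H.~Brezis, ``Localized'' self-adjointness of Schr\"odinger operators, {\it J. Operator Theory} {\bf 1} (1979), 287--290.

\bibitem{Cycon} H.L.~Cycon, On the stability of selfadjointness of Schr\"odinger operators under positive perturbations, {\it Proc. Roy. Soc. Edinburgh A} {\bf 86} (1980), 165--173.

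\bibitem{GK} R.~Grummt, M.~Kolb, Essential selfadjointness of singular magnetic Schr\"odinger operators on Riemannian manifolds, {\it J. Math. Anal. Appl.} {\bf 388} (2012), 480--489.

\bibitem{GP} B.~G\"uneysu, O.~Post, Path integrals and the essential self-adjointness of differential operators on noncompact manifolds, {\it Math. Z.} {\bf 275} (2013), 331--348.

\bibitem{Kappeler} T.~Kappeler, Positive perturbations of self-adjoint Schr\"odinger operators, {\it Proc. Roy. Soc. Edinburgh A} {\bf 99} (1985), 241--248.

\bibitem{Kato} T.~Kato, Schr\"odinger operators with singular potentials, {\it Israel J. Math.} {\bf 13} (1972), 135--148.

\bibitem{KPS} V.F.~Kovalenko, M.A.~Perelmuter, Yu.A.~Semenov, Schr\"odinger operators with $L_w^{l/2}(\R^l)$-potentials, {\it J. Math. Phys.} {\bf 22} (1981), 1033--1044.

\bibitem{LS} H.~Leinfelder, C.G.~Simader, Schr\"odinger operators with singular magnetic vector potentials, {\it Math. Z.} {\bf 176} (1981), 1--19.

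\bibitem{LiSe} V.A.~Liskevich, Yu.A.~Semenov, Some problems on Markov semigroups, in {\it Schr\"odinger Operators, Markov Semigroups, Wavelet Analysis, Operator Algebras}, Akademie Verlag, 1996, 163--217.

\bibitem{Mil} O.~Milatovic, Self-adjointness of non-semibounded covariant Schr\"odinger operators on Riemannian manifolds, arXiv:2104.07002.

\bibitem{Oleinik} I.M.~Oleinik, On the connection of the classical and quantum mechanical completeness of a potential at infinity on complete Riemannian manifolds, {\it Math. Notes} {\bf 55} (1994), 380--386.

\bibitem{Perelmuter} M.A.~Perelmuter, Schr\"odinger operators with form-bounded potentials in $L^p$-spaces, {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 52} (1990), 151--161.

\bibitem{Povzner} A.Ya.~Povzner, On the expansion of arbitrary functions in eigenfunctions of the operator $-\De u+cu$, {\it Mat. Sbornik} {\bf 32} (1953), 109--156.

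\bibitem{RS} M.~Reed, B.~Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{Shubin} M.~Shubin, Essential self-adjointness for semi-bounded magnetic Schr\"odinger operators on non-compact manifolds, {\it J. Funct. Anal.} {\bf 186} (2001), 92--116; arXiv:math/0007019.

\bibitem{Simader} C.G.~Simader, Essential self-adjointness of Schr\"odinger operators bounded from below, {\it Math. Z.} {\bf 159} (1978), 47--50.

\bibitem{Simon73} B.~Simon, Essential self-adjointness of Schr\"odinger operators with singular potentials, {\it Arch. Rational Mech. Anal.} {\bf 52} (1973), 44--48.

\bibitem{Simon2000} B.~Simon, Schr\"odinger operators in the twentieth century, {\it J. Math. Phys.} {\bf 41} (2000), 3523--3555.

\bibitem{Talenti} G.~Talenti, Elliptic equations and rearrangements, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 3} (1976), 697--718.

\bibitem{Wienholtz} E.~Wienholtz, Halbbeschr\"ankte partielle Differentialoperatoren zweiter Ordnung vom elliptischen Typus, {\it Math. Ann.} {\bf 135} (1958), 50--80.

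\end{thebibliography}

\end{document}
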